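# The Boltzmann–Jeans Law for Coupled Pendula: Sharp Exponent and Relaxing Orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** The relaxation of a kicked pendulum among $N$ globally coupled pendula is treated rigorously, when the other pendula start with bounded energy and $N$ exceeds a fixed power of the kick energy $E_0$. If the other pendula keep vibrating, the shortest relaxation time is proved to be $N\exp(\pi\sqrt{E_0/2})$, up to a power of $E_0$ and a factor $\log N$. An explicit exponential lower bound is also obtained for every orbit, vibrating or not. The upper bound comes from orbits on which the kicked pendulum gives away all but a bounded part of its energy, through a second pendulum moving along its separatrix.

---

A fast molecular rotation or vibration can keep its energy far longer than any period of the surrounding motion. Boltzmann and Jeans proposed this freezing, and Landau and Teller explained why its duration should grow exponentially with the fast frequency [1]. Nakagawa and Kaneko [2] observed the effect in simulations of coupled pendula. They found a relaxation time proportional to $\exp(\alpha\sqrt{E_0})$, with a fitted $\alpha$, and saw that relaxation stalls when the surrounding motion ceases to be chaotic.

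Perturbation theory proves one half of such laws: the energy is kept for *at least* an exponentially long time [3–5]. It does not show that the energy is ever released. Here we prove both halves for the Hamiltonian of Ref. [2] at large $N$, with the same constant in the two exponents.

With angles of period $2\pi$, the Hamiltonian is
$$H=\sum_{i=0}^{N-1}\frac{p_i^2}{2}+\frac1N\sum_{i<j}\bigl[1-\cos(\theta_i-\theta_j)\bigr].\tag{1}$$
Our energies are $(2\pi)^2$ times those of Ref. [2]. Pendulum $0$ is kicked, and the other $N'=N-1$ pendula form the bulk. The bulk energy $H_b$ is the part of (1) not involving pendulum $0$. At $t=0$ we take
$$p_0=P=\sqrt{2E_0},\qquad \sum_{j\ge1}p_j=0,\qquad H_b\le E .$$
Let $t_R$ be the first time at which $p_0^2/2<E_*$, where $E_*$ is an absolute constant fixed below.

Put $Me^{i\Phi}=\sum_{j\ge1}e^{i\theta_j}/N'$ and $e(q,p)=p^2/2+1-\cos q$. The separatrix of a single pendulum is $e=2$. We call the bulk *vibrating* if $e(\theta_j-\Phi,p_j)<2+1/P$ for all $j\ge1$. Finally, let
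$$\tau(E)=\int_0^\infty\frac{dy}{\sqrt{2(E-1+\cosh y)}},\qquad \tau(2)=\frac\pi2 .$$

**Theorem.** *Fix $E_1>2$. There are constants $c,C$ such that the following holds for all large $P$, all $N\ge P^c$ and $2\le E\le E_1$.*

*(a) Every orbit has $t_R\ge P^{-c}Ne^{\tau(E)P}$.*

*(b) Every orbit whose bulk is vibrating up to $t_R$ has $t_R\ge P^{-c}Ne^{\pi P/2}$.*

*(c) If $E\ge2+1/P$, there is a nonempty open set of initial conditions for which the bulk is vibrating up to $t_R$ and*
$$t_R\le C\Bigl(1+\frac{\log N}{P}\Bigr)Ne^{\pi P/2}.$$

Thus the shortest relaxation time into a vibrating bulk obeys
$$\log\frac{t_{\min}}{N}=\frac{\pi}{\sqrt2}\sqrt{E_0}+O(\log E_0+\log\log N).\tag{2}$$
For $E=2+1/P$, part (a) shows that (2) holds among all orbits, since $\tau$ is Lipschitz.

In the proof, $\mu=1/N$ and $L$ is a large parameter. We take $L=P$ for (a) and (b), and $L=N^{1/c_0}\ge P$ for (c). The symbol $O_*(X)$ means a quantity bounded by $L^CX$, with $C$ independent of $P,N,c,c_0$. Only finitely many such exponents occur. The constants $c_0\le c$ are chosen last, so that $O_*(\mu^{1/2})$ lies below every power of $L$ that we need. Vector norms are Euclidean.

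For the kicked pendulum we use the action-angle variables of $e(q_0,p_0)=h(I)$. For large $I$ they are holomorphic in a unit complex neighborhood, and
$$q_0=\varphi+O(I^{-2}),\qquad p_0=I+O(I^{-1}),\qquad h=\tfrac12I^2+1+O(I^{-2}).\tag{3}$$
We write $\omega=h'$.

We begin with a single pendulum in imaginary time. Take real initial data with $e\le\bar E$, where $\bar E\ge2$, and put $t=i\sigma$ and $d=\tau(\bar E)-|\sigma|$. Energy conservation gives $|\dot q|^2\le2(\bar E-1+\cosh\operatorname{Im}q)$. Integrating this inequality yields $d\le2e^{-|\operatorname{Im}q|/2}$. The solution therefore exists while $d>0$, and
$$e^{|\operatorname{Im}q|}\le4d^{-2}.\tag{4}$$
To compare solutions for $d\ge1/L$ we use the implication
$$|\ddot u|\le Cd^{-2}|u|+\beta\quad\Longrightarrow\quad |u|+|\dot u|=O_*\bigl(|u(0)|+|\dot u(0)|+\beta\bigr).\tag{5}$$
It follows from Gronwall's inequality for $|u|/d+|\dot u|$, whose growth rate is $O(1/d)$.

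Both halves of the theorem rest on a discrete, dimension-free form of Treschev's continuous averaging [5]. Consider a real analytic Hamiltonian $H=h(I)+G(z)+f(I,\varphi,z)$, and let $g^t$ be the flow of $G$. For $F=\sum_kF_ke^{ik\varphi}$, write $\bar F=F_0$ and
$$\mathcal T_sF=\sum_{k\ne0}e^{-|k|\omega s}\,(F_k\circ g^{is\,\mathrm{sgn}k})\,e^{ik\varphi},\qquad (\mathcal S_sF)_k=-i\,\mathrm{sgn}k\int_0^s(\mathcal T_uF)_k\,du .$$
Fix a real $I_0$, a possibly complex $z_0$, and $\rho\le1$. Let $D_\rho$ be the set where $|I-I_0|$, $|\operatorname{Im}\varphi|$ and $|z-z_0|$ are less than $\rho$.

**Lemma.** *Let $\omega_0=\omega(I_0)\ge1$ and $1\le\tau\omega_0\le n$, with $n$ an integer. Suppose that on $D_\rho$ we have $|\omega-\omega_0|\le1/\tau$ and that, for $|\sigma|\le\tau$, both $g^{i\sigma}$ and $f\circ g^{i\sigma}$ are holomorphic, with*
$$|f\circ g^{i\sigma}|\le a,\qquad |(f-\bar f)\circ g^{i\sigma}|\le b\le2a .$$
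*Put $\Gamma=(Cn/\rho)^8$, with $C$ absolute. If $\Gamma a\le1$, there is a canonical map $\Psi$ on $D_{\rho/4}$, real on real points, such that $H\circ\Psi=h+G+K(I,z)+R$ with $\bar R=0$ and*
$$|\Psi-\mathrm{id}|+|\mathcal S_\tau f|\le\Gamma b,\qquad |K-\bar f|+|\Psi-\mathrm{id}-V|\le\Gamma ab,$$
$$|\mathcal T_\tau f|\le\Gamma b\,e^{-\tau\omega_0},\qquad |R-\mathcal T_\tau f|\le\Gamma ab\,e^{-\tau\omega_0}.$$
*Here $V$ is the Hamiltonian vector field of $\mathcal S_\tau f$.*

To prove this, put $s=\tau/n$, $\rho_j=\rho/2-j\rho/(8n)$ and
$$\|F\|_j=\sum_ke^{|k|\rho_j}\sup|F_k\circ g^{i\sigma}| .$$
The supremum is over $|I-I_0|,|z-z_0|\le\rho_j$ and $|\sigma|\le\tau-js$. Poisson brackets commute with composition by $g^{i\sigma}$. Cauchy's inequality is therefore needed only on the ball about $z_0$, where its constant does not depend on the dimension.

Start with $K_0=\bar f$ and $R_0=f-\bar f$, so that $\|R_0\|_0\le5b/\rho$. Given $h+G+K_j+R_j$, apply the time-one flow of $W_j=\mathcal S_sR_j$, which is real on real points. Since $\partial_\sigma(F\circ g^{i\sigma})=i\{F,G\}\circ g^{i\sigma}$, integration by parts gives $\{h+G,W_j\}=\mathcal T_sR_j-R_j$. The new Hamiltonian is $h+G+K_j+\mathcal T_sR_j+Q_j$, where, with $\mathrm{ad}=\{\cdot,W_j\}$,
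$$Q_j=\sum_{m\ge1}\Bigl[\frac{\mathrm{ad}^m(K_j+R_j)}{m!}+\frac{\mathrm{ad}^m(\mathcal T_sR_j-R_j)}{(m+1)!}\Bigr].$$
Set $K_{j+1}=K_j+\bar Q_j$ and $R_{j+1}=\mathcal T_sR_j+Q_j-\bar Q_j$.

From $\|\cdot\|_j$ to $\|\cdot\|_{j+1}$, the operator $\mathcal T_s$ has norm at most $\gamma=e^{-s(\omega_0-1/\tau)}\in[e^{-1},1]$. By Cauchy's inequality, $\mathrm{ad}^m/m!$ has norm at most $(Cn^2\rho^{-2}\|R_j\|_j)^m$. Hence, while $\|K_j\|_j+\|R_j\|_j\le100a/\rho$,
$$\|Q_j\|_{j+1}\le\frac{\vartheta\gamma}{n}\|R_j\|_j,\qquad \vartheta=\frac{Cn^3a}{\rho^3}\le1 .$$
Induction preserves this condition and gives
$$\|R_j\|_j\le3\gamma^j\|R_0\|_0,\qquad \|R_j-\mathcal T_{js}f\|_j\le3\vartheta\gamma^j\|R_0\|_0,\qquad \|K_j-\bar f\|_j\le3\vartheta\|R_0\|_0 .$$
At $j=n$ we have $\gamma^n=e^{1-\tau\omega_0}$, which gives the bounds on $K$, $R$ and $\mathcal T_\tau f$.

Let $\Psi$ be the composition of the $n$ flows. It moves points by at most $Cnb/\rho^2$, and $\Psi-\mathrm{id}$ differs from the vector field of $\sum W_j$ by at most $Cn^2b^2/\rho^5$. The identity $\sum_j\mathcal S_s\mathcal T_{js}=\mathcal S_\tau$ completes the proof.

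The formulas do not involve the base point $(I_0,z_0)$, so maps built around different base points agree on overlaps. We always take $n=\lceil L^2\rceil$ and $\rho$ a negative power of $L$. Then $\Gamma=O_*(1)$.

We now prove (a) and (b). Introduce $q_0=\theta_0-\Phi$. The momenta conjugate to the bulk angles become $v_j=p_j+p_0\partial_j\Phi$, where $\partial_j\Phi=\cos(\theta_j-\Phi)/(N'M)$. The sum $\sum v_j=P$ is conserved. Adding $p_0(\sum v_j-P)/N'$ to $H$ changes the motion only by a common rotation of the bulk angles. The result is $h(I)+H_b(\theta,v)+f$, with
$$f=p_0\sum_jv_j\Bigl(\frac1{N'}-\partial_j\Phi\Bigr)-\frac{p_0P}{N'}+\frac{p_0^2}{2}|\nabla\Phi|^2+\Bigl(1-\frac{N'M}{N}\Bigr)\cos q_0-\mu .\tag{6}$$
We check the hypotheses of the lemma with $G=H_b$. Take a real base point with bounded $H_b$, with $\sum v_j=P$, and with $e(\theta_j-\Phi,v_j)\le\bar E$ for all $j$. Let $\Phi_0$ be its mean phase and put $q_j=\theta_j-\Phi_0\in[-\pi,\pi]$. The bulk potential is $N'^2(1-M^2)/2N$, so $M=1-O(\mu)$ and $\sum_je(q_j,v_j)=H_b+O(\mu)$.

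First let the $q_j$ evolve as independent pendula for $|\sigma|\le\tau=\tau(\bar E)-1/P$. By (4) and (5), $|q|+|\dot q|=O_*(1)$. Hence $U=\sum(1-\cos q_j)$ is $O_*(1)$. The sum $B=\sum\sin q_j$ satisfies $B(0)=0$, $\dot B(0)=P+O(1)$ and
$$\ddot B=-\sum_j\sin q_j\,(\cos q_j+\dot q_j^2)=-B+O_*(1),$$
so $B=O_*(1)$ as well. The true bulk force is
$$\mu\sum_i\sin(q_i-q_j)=-\sin q_j+\mu\bigl[B\cos q_j+(1+U)\sin q_j\bigr].$$
The independent pendula thus solve the bulk equations up to an error of norm $O_*(\mu^{1/2})$.

Within unit distance of this approximate solution, the Jacobian of the force has two parts. One is diagonal and of norm $O(d^{-2})$. The other is the matrix $\mu(\cos q_i\cos q_j+\sin q_i\sin q_j)$, of norm at most $2$. By (5), true solutions starting in a ball of radius $P^{-C}$ about the base point stay within that unit distance.

On these solutions $U=O_*(1)$ and $B=O_*(N^{1/2})$. From $Me^{\pm i(\Phi-\Phi_0)}=1-(U\mp iB)/N'$ we get $M=1+O_*(\mu)$ and $\Phi-\Phi_0=O_*(\mu^{1/2})$. The vector with components $1/N'-\partial_j\Phi$ then has norm $O_*(\mu)$, and (6) is $O_*(\mu)$. For $|I-P|\le1$, the lemma supplies an action $J$ with
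$$J-I=O_*(\mu),\qquad \dot J=-\partial_\varphi R=O_*\bigl(\mu e^{-\tau(\bar E)P}\bigr).\tag{7}$$
Before $t_R$, the energy $h(I)$ must change by $1/P$, and so $J$ must change by at least $1/(2P^2)$. Until this first happens, energy conservation allows $\bar E=E+3/P$. For a vibrating bulk we may take $\bar E=2+2/P$. Equation (7) proves (a) and (b).

The rest of the proof concerns (c). Pendulum $1$ will make repeated excursions along its separatrix. Each excursion passes a little energy from the kicked pendulum to a collective vibration of the others. Between excursions, pendulum $1$ waits near its saddle until the phases are favorable.

Divide pendula $2,\dots,N-1$ into two groups of sizes $N_1,N_2$, with $|N_1-N_2|\le1$. States in which each group shares one angle and one velocity form an invariant manifold. Let $\Theta_1,\Theta_2$ be the two angles, and put
$$x=\sqrt{N_1N_2/(N-2)}\;(\Theta_1-\Theta_2),$$
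with conjugate momentum $y$. Let $q_0$ and $q$ now be the angles of pendula $0$ and $1$, measured from the center of mass of the two groups. In the frame of zero total momentum, Taylor expansion of (1) gives
$$H=h(I)+G+\mu(f_s+f_a+f_b)+O_*(\mu^2),\qquad G=e(q,p)+\tfrac12(x^2+y^2),\tag{8}$$
where
$$\begin{aligned}f_s&=\tfrac12p_0^2+(\tfrac12x^2+3)\cos q_0-\tfrac32x^2-\tfrac16x^4-5,\\ f_a&=p_0p-(1+\cos q)\cos q_0-\sin q\sin q_0,\\ f_b&=\tfrac12p^2+(\tfrac12x^2+2)(1+\cos q).\end{aligned}$$
This holds on the complex region where $x,y,p,e^{\pm iq}$ are at most $L^4$ in modulus. Both $f_a$ and $f_b$ vanish at the saddle $\zeta=0$, where $\zeta=(q-\pi,p)$.

Write $x=\sqrt{2A}\sin\psi$ and $y=\sqrt{2A}\cos\psi$. We work in the range $\omega_*\le I\le P+1$, and set
$$\omega_*=40c_0,\qquad E_*=\omega_*^2,\qquad \kappa=\mu e^{-\pi\omega/2}.$$

We simplify (8) by four canonical changes of variables, keeping the names of the variables except that $I$ becomes $J$.

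(i) One ordinary averaging step replaces $f_s$ by its mean $\langle f_s\rangle$ over $\varphi$ and $\psi$, with error $O_*(\mu^2)$. The generator is polynomial in $x,y$. Its divisors $k\omega+l$ have $|l|\le4$, so they are at least $1$ in modulus.

(ii) Apply the lemma with $\tau=\pi/2-1/L$. The base points have $(q,p)$ on the separatrix or at the saddle, and complex $x,y$ of modulus at most $L^3$. The hypotheses follow from (4) and (5). We obtain
$$K=\mu(\langle f_s\rangle+\bar f_a+f_b)+O_*(\mu^2),\qquad R=\mu\mathcal T_\tau f_a+O_*(\mu\kappa)=O_*(\kappa).\tag{9}$$

The last two changes are made only near the saddle. There $e=2+\xi_0\eta_0$, with $\xi_0,\eta_0=[p\mp2\cos(q/2)]/\sqrt2$. The free motion is $\dot\xi_0=\xi_0\sin(q/2)$, $\dot\eta_0=-\eta_0\sin(q/2)$, and $\sin(q/2)=1+O(|\zeta|^2)$. Thus, if $|\zeta|\le L^{-2}$, imaginary times up to $L^2$ change $|\zeta|$ by a bounded factor.

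(iii) Apply the lemma to $K+R$ with $\tau=\log L$, at the saddle and real $x,y$ with $A\le2L^2$. The imaginary flow keeps $x,y$ of order $L^2$, inside the domain of (ii). The dependence on $\varphi$ drops to $O_*(\kappa)L^{-\omega}$. This is $O(\kappa^{20})$ by the choice of $\omega_*$.

(iv) Apply the lemma to the $\varphi$-independent part, with $(A,\psi)$ as the action-angle pair, $\tau=L^2$ and $1/(6L)\le A\le L^2$. The pair $(J,\varphi)$ is included in $z$, and $J$ is unchanged. The dependence on $\psi$ drops to $O(e^{-L^2})$, which is also $O(\kappa^{20})$.

By (9), the oscillating parts removed in (iii) and (iv) are $O_*(\mu\kappa)$ and $O_*(\mu^2)$ at $\zeta=0$. The same is true of their generators $\mathcal S_\tau f$, because the free flow fixes the saddle. The estimate on $\Psi-\mathrm{id}-V$ and Cauchy's inequality then show that (iii) and (iv) together alter
$$J\ \text{ by }\ O_*\bigl(\kappa(|\zeta|+\mu)\bigr),\qquad A\ \text{ by }\ O_*\bigl(\mu(|\zeta|+\mu)\bigr).\tag{10}$$

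The angle-independent part is now $h(J)+A+2+\xi_0\eta_0+O_*(\mu)$. Shift its critical point in $\zeta$ to the origin and factor the Taylor remainder, which is a quadratic form with holomorphic coefficients. This gives coordinates $\xi,\eta$, independent of the angles and within $O_*(\mu)$ of $\xi_0,\eta_0$, in which
$$H=\tilde h(J,A)+\xi\eta+O(\kappa^{20}),\qquad \tilde h=h(J)+A+2+O_*(\mu).\tag{11}$$
They need not be canonical. With $\lambda=\{\xi,\eta\}=\sin(q/2)+O_*(\mu)$, the equations of motion are
$$\begin{gathered}\dot\xi=\lambda\xi,\qquad \dot\eta=-\lambda\eta,\qquad \dot J=\dot A=0,\\ (\dot\varphi,\dot\psi)=\nabla\tilde h+O_*(\mu)\,\xi+O_*(\mu)\,\eta,\end{gathered}\tag{12}$$
up to errors $O(\kappa^{10})$. All these bounds also hold for first derivatives. We use (12) in the box $|\xi|,|\eta|\le r$, where $r$ is a negative power of $L$ fixed shortly.

Next we compute one excursion. It leaves the box at $\xi=r$, $|\eta|\le\mu$, and returns at $\eta=r$. The free separatrix is
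$$p=2\operatorname{sech}t,\qquad 1+\cos q=2\operatorname{sech}^2t,\qquad \sin q=2\operatorname{sech}t\tanh t .$$
It lies outside the box for $|t|\le t_r$, where $2\sqrt2\operatorname{sech}t_r=r$. Since $t_r=O(\log L)$, Gronwall's inequality keeps the true excursion within $O_*(\mu)$ of the free one. From the exit angles define the midpoint phases $\hat\varphi=\varphi+\omega t_r$ and $\hat\psi=\psi+t_r$.

Integrate $\dot J=-\partial_\varphi R$ and $\dot A=-\partial_\psi(K+R)$ using (9). Measured in units of $\kappa$ for $J$ and $\mu$ for $A$, the errors are of two kinds.

- Dropping the remainders in (9) and using the free orbit costs $O_*(\mu)$.
- Extending the integrals to infinite time and including (10) costs $O(L^{c'}r)$, with $c'$ independent of $r$.

These estimates hold for complex exit data $(J,\varphi,A,\psi)$, in a polydisc whose radius is a power of $L$ independent of $r$. We can therefore fix $r\le L^{-10}$, and then $c_0$, so that the errors and their derivatives in these four variables are $O(L^{-10})$. All derivatives of the excursion map are $O_*(1)$.

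In the integral of $\mathcal T_\tau f_a$, the substitution $t\mapsto t-i\tau\,\mathrm{sgn}k$ cancels the factor $e^{-|k|\omega\tau}$ in each harmonic. The contour can be moved back, since the separatrix is holomorphic for $|\operatorname{Im}t|<\pi/2$. Up to a constant, what remains is the Melnikov integral $\mathcal M(\hat\varphi)=\int f_a\,dt$.

The Fourier transforms of $p$, $1+\cos q$ and $\sin q$ at frequency $\omega$ are
$$\frac{2\pi}{\cosh(\pi\omega/2)},\qquad \frac{2\pi\omega}{\sinh(\pi\omega/2)},\qquad \frac{2\pi i\omega}{\cosh(\pi\omega/2)} .$$
Together with (3), they give $\mu\mathcal M'=\varepsilon[\sin\hat\varphi+O(\omega^{-2})]$, where $\varepsilon=8\pi\omega\kappa$. Also, $\partial_\psi f_b=A\sin2\psi\,(1+\cos q)$. Hence, with $\chi=4\pi/\sinh\pi$,
$$\Delta J=-\varepsilon\bigl[\sin\hat\varphi+O(\omega^{-2})\bigr],\qquad \Delta A=-\mu\chi A\sin2\hat\psi+O(\mu L^{-10}).\tag{13}$$
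Conservation of (11) fixes the return point:
$$r\,\xi_{\rm in}=r\,\eta_{\rm out}+\mu\chi A\sin2\hat\psi+\mu\omega\mathcal M'(\hat\varphi)+O(\mu L^{-9}).\tag{14}$$
The error bound again holds for derivatives in $J,\varphi,A,\psi$.

We turn to the waiting period. Fix the total energy at $H=P^2/2+2+1/(2P)$. Call a curve of this energy in the face $\eta=r$ an *entry arc* if it is a graph over $|\xi|\le\kappa^6$ with slope at most $\kappa^{-2}$. Here $\kappa$ is evaluated at the midpoint $(J_*,\varphi_*,A_*,\psi_*)$. An entry arc has diameter $O(\kappa^4)$.

By (12), its two ends leave the box through the opposite faces $\xi=\pm r$ within time $7\log(1/\kappa)$. Exits through these faces are transversal, and no orbit exits through $|\eta|=r$. By connectedness, the time $T$ of exit through $\xi=r$ sweeps continuously through the whole range
$$20\log(1/\kappa)\le T<\kappa^{-2}.\tag{15}$$
During such a wait $|\eta|\le re^{-0.9t}+\kappa^9$, and $\int(|\xi|+|\eta|)\,dt=O(1)$. At the exit, therefore,
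$$\begin{gathered}(J,A)=(J_*,A_*)+O(\kappa^4),\qquad \eta=O(\kappa^9),\\ (\varphi,\psi)=(\varphi_*,\psi_*)+T\,\nabla\tilde h(J_*,A_*)+O_*(\mu).\end{gathered}\tag{16}$$

We also need the tangent of the exit curve. Transport a tangent vector of the arc, and put
$$X=|\delta\xi|,\qquad Y=|\delta\eta|+20|\delta J|+|\delta A|+|\delta\varphi|+|\delta\psi| .$$
Linearizing (12) gives
$$\dot X\ge0.9X-(|\xi|+\kappa^9)Y,\qquad \dot Y\le0.1Y+\bigl(|\eta|+O_*(\mu)\bigr)X .$$
As long as $(|\xi|+\kappa^9)Y/X\le0.3$, it follows that
$$Y/X\le C\kappa^{-2}e^{-t/2}+O_*(\mu).$$
This condition never fails, because $|\xi|\le\min(1,2\kappa^6e^{1.1t})\le2\kappa^{30/11}e^{t/2}$. Thus $Y/X=O_*(\mu)$ at the exit.

For $t\ge T/2$ we also have $\dot X\ge0.6X$ and $d|\delta\eta|/dt\le-0.9|\delta\eta|+C\kappa^9X$. So $|\delta\eta|/X=O(\kappa^9)$ at the exit. Since $\delta T=-\delta\xi/\dot\xi\ne0$, the exit curve is parametrized by $T$, and
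$$\frac{d(J,A,\varphi,\psi)}{dT}=(0,0,\omega,1)+O_*(\mu),\qquad \frac{d\eta}{dT}=O(\kappa^9).\tag{17}$$

We can now join the waits to the excursions. We start with $h(J)=P^2/2+1/(4P)+O_*(\mu)$, and $J$ will decrease. By (11), $A\ge1/(5P)$ throughout, and $A\ge P^2/4$ once $\omega\le P/2$. Consequently
$$\omega^3e^{-\pi\omega/2}=o(A)\tag{18}$$
uniformly as $P\to\infty$.

Choose a time in (15) at which the main term of (16) gives $\hat\psi\in\pi\mathbb Z$. Keep the subarc whose exit times lie within $1/(100\omega)$ of it. By (17) and (18), the term $\mu\chi A\sin2\hat\psi$ dominates (14), both at the ends of this window and in the derivative with respect to $T$.

Hence $\xi_{\rm in}$ crosses $[-\kappa^6,\kappa^6]$ with $d\xi_{\rm in}/dT\ge\mu$. The other coordinates have derivatives $O_*(1)$, so the slope is $O_*(N)\le\kappa^{-2}$. *The returning curve thus contains a new entry arc.*

It remains to choose the window so that $J$ decreases. Successive windows are about $\pi$ apart in time. From one to the next, $\hat\varphi$ advances by $\pi w$, where $w=\partial_J\tilde h/\partial_A\tilde h$. Entry arcs lie within $O(\kappa^6)$ of the curve $\tilde h=H$. On that curve $w$ is a function of $J$, with derivative between $0.9$ and $1.1$.

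Call $J$ *resonant* if $w(J)$ is an integer, and let $\beta=\operatorname{dist}(w,\mathbb Z)$. Suppose $J_*$ is at least $\varepsilon/10$ from every resonance. Modulo $2\pi$, either the single or the double phase step has size between $\pi\beta$ and $2\pi/3$. So among the first $2/\beta+3$ windows there is one centered at $\hat\varphi\in[\pi/6,5\pi/6]$. Its exit time satisfies
$$T\le20\log(1/\kappa)+C/\beta ,\tag{19}$$
which is allowed by (15). Within the window, $\hat\varphi$ departs from its central value by at most $0.01+O_*(\mu)$. By (13), $J$ falls by an amount between $0.4\varepsilon$ and $1.1\varepsilon$.

The distance from the resonances can be maintained. It is at risk only if a resonance lies within $2\varepsilon$ below $J_*$. In that case $\beta=O(\varepsilon)$, and the same windows approximate every phase to within $O(\varepsilon)$. Choosing $\hat\varphi$ near $\pi/2$ or near $\pi/6$ puts the decrease of $J$ in $[0.95\varepsilon,1.05\varepsilon]$ or in $[0.45\varepsilon,0.55\varepsilon]$. One of these choices lands at least $\varepsilon/5$ from the resonance. The cycle can therefore be repeated until $J\le\omega_*+1$.

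We now add up the times. On an interval $m\le J\le m+1$, $\varepsilon$ is comparable to $\varepsilon_m=\mu me^{-\pi m/2}$. There are $O(1/\varepsilon_m)$ cycles in this interval. Their values of $J$ are separated from each other, and from the boundedly many nearby resonances, by at least a constant times $\varepsilon_m$. Thus
$$\sum\frac1\beta=O\bigl(\varepsilon_m^{-1}\log\varepsilon_m^{-1}\bigr).$$
Each excursion takes time $O(\log N)$. With (19), the total time is at most
$$C\sum_{m\le P+1}\frac{m+\log N}{\varepsilon_m}\le C\Bigl(1+\frac{\log N}{P}\Bigr)Ne^{\pi P/2}.$$

For the first entry arc, take the initial $J$ above, moved by $O(\varepsilon)$ if necessary to avoid a resonance. Fix the angles, vary $\xi$, and solve (11) for $A$. The finitely many chosen subarcs pull back to nested nonempty intervals, so some orbit performs all the cycles.

During the first turn of pendulum $0$, its velocity relative to the bulk passes through $P$. Take that instant as $t=0$ and pass to the frame in which the bulk momentum then vanishes. This changes all velocities by $O_*(\mu)$. The initial bulk energy is $2+1/(4P)+O_*(\mu)<E$.

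Pendulum $1$ always has energy $2+O_*(\mu)$, and each grouped pendulum has energy $O_*(\mu)$. The bulk is therefore vibrating. At the end, $p_0^2/2<E_*$. These are strict inequalities over a finite time, so they persist for nearby initial conditions, including those off the invariant manifold. This proves (c).

The argument draws on several earlier developments. Exponential lower bounds on exchange times are due to Neishtadt, to Benettin, Galgani and Giorgilli, and, for fast rotations, to Benettin and Fassò [3]. Bambusi and Giorgilli [4] obtained such bounds for arbitrarily large chains. Treschev [5] showed, for a given system, that averaging reaches any exponent below the complex-time width of the slow flow. He also used averaging to justify exponentially small Melnikov integrals, as we do in (9) and (13). Parts (a) and (b) reach the width itself up to a power of $P$, uniformly in $N$ and with the factor $N$.

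Transfer along a separatrix is Arnold's mechanism [6], and (13)–(14) form a separatrix map in the sense of Chirikov and Treschev [7]. The optimal time $\mu^{-1}\log\mu^{-1}$ is known for classes of such systems when $\mu\to0$ at bounded frequencies [7,8]. Systems with one fast frequency were studied by Gallavotti, Gentile and Mastropietro [9].

The closest upper bound is that of Berti and Bolle [10], who obtained a drift time $e^{\pi\omega/2}$ up to powers. Their oscillators have fixed Diophantine frequencies, and their perturbation vanishes at the saddle. Neither property holds for (1), where the frequency falls from $P$ to $O(1)$ and crosses about $P$ resonances. Sharpness results for Nekhoroshev times [11] use specially constructed potentials, and they match the power of the small parameter in the exponent but not its coefficient. We know of no earlier proof that the kicked pendulum of (1) can relax in the regime considered here.

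In summary, the Boltzmann–Jeans law has been proved in both directions for large systems of globally coupled pendula. For the fastest relaxation into a vibrating bulk, its coefficient is $\alpha=\pi/\sqrt2$, or $\sqrt2\,\pi^2$ in the units of Ref. [2]. This number is set by the complex singularity of the separatrix, and motion near the same separatrix carries the energy away.

The result concerns the shortest relaxation time for $N\ge P^c$, whereas Ref. [2] measured an ensemble mean at $N=10$. Our threshold $E_*$ is a constant, whereas theirs is the mean kinetic energy. If the bulk may rotate and $E>2$ is fixed, the coefficient of $P$ is located only between $\tau(E)$ and $\pi/2$. The relaxation time of typical orbits, and its proposed relation to the Kolmogorov–Sinai entropy, are not settled here.

---

[1] L. Boltzmann, Nature **51**, 413 (1895); J. H. Jeans, Phil. Mag. **6**, 279 (1903); L. Landau and E. Teller, Phys. Z. Sowjetunion **10**, 34 (1936).

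[2] N. Nakagawa and K. Kaneko, *Relaxation, the Boltzmann-Jeans Conjecture and Chaos*, arXiv:cond-mat/0203430.

[3] A. I. Neishtadt, J. Appl. Math. Mech. **48**, 133 (1984); G. Benettin, L. Galgani and A. Giorgilli, Commun. Math. Phys. **113**, 87 (1987); G. Benettin and F. Fassò, J. Stat. Phys. **63**, 737 (1991).

[4] D. Bambusi and A. Giorgilli, J. Stat. Phys. **71**, 569 (1993).

[5] D. Treschev, *Continuous averaging in dynamical systems*, arXiv:math/0304459.

[6] V. I. Arnold, Sov. Math. Dokl. **5**, 581 (1964).

[7] B. V. Chirikov, Phys. Rep. **52**, 263 (1979); D. Treschev, Nonlinearity **17**, 1803 (2004).

[8] M. Berti, L. Biasco and P. Bolle, *Drift in phase space: a new variational mechanism with optimal diffusion time*, arXiv:math/0205307.

[9] G. Gallavotti, G. Gentile and V. Mastropietro, arXiv:chao-dyn/9709004 and chao-dyn/9801004.

[10] M. Berti and P. Bolle, *Fast Arnold diffusion in three time scale systems*, arXiv:math/0103065.

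[11] K. Zhang, Invent. Math. **186**, 255 (2011); B. Yu and Y. Li, arXiv:2612.23816.
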